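\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\veps}{\varepsilon}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[A radical $c_0$ algebra with semisimple bidual]{A weighted $c_0$ algebra can be radical and have a semisimple bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A paper of C.~J.~Read [Pacific J. Math. {\bf 273} (2015), 443--460] constructs a radical operator algebra whose bidual is semisimple. This refutes, in the strongest way, Gulick's assertion of 1966 that $A\cap\rad A^{**}=\rad A$ for Banach algebras $A$. We give a short proof of Read's theorem, using a different algebra. Ours is a weighted $c_0$ convolution algebra on a free semigroup, so its bidual is just the corresponding weighted $\ell^\infty$ algebra. The Cauchy--Schwarz inequality shows that it is isomorphic to an operator algebra, a counting argument with two cases shows that it is radical, and the calculation of one coefficient shows that the bidual is semisimple. We finish by setting out what the proof owes to earlier papers.
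\end{abstract}

\maketitle

\section{Introduction}

The result to be proved is the main theorem of \cite{R}, which shows how badly Theorem 4.6 of Gulick's paper \cite{G} can fail.

\begin{thm}[Read]\label{main}
There is a nonzero radical operator algebra $A$, acting on a separable Hilbert space, such that $A^{**}$ is semisimple. Thus $\rad A=A$, while $A\cap\rad A^{**}=\{0\}$.
\end{thm}

Read begins with a family of weighted shifts on a coloured tree. Most of his work goes into estimating norms in the algebra they generate, and into identifying its bidual. We begin instead with a Banach algebra whose norm and bidual are explicit, and represent it on a Hilbert space afterwards. The resulting operator algebra has the extra property of being isomorphic to $c_0$ as a Banach space.

All algebras are complex, and an operator algebra means a norm closed subalgebra of $B(H)$ for a Hilbert space $H$. We need only two standard facts about the Jacobson radical of a Banach algebra (see \cite{D}): it is an ideal consisting of quasinilpotent elements, and it is the whole algebra if every element is quasinilpotent. The two Arens products on the bidual will be computed directly, and they coincide.

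Before giving the definitions, we illustrate them with two families of words in the letters $x_1,x_2,\ldots$. Let $n\ge2$. In the word $x_1^n$ no letter occurs just once, and this word will have the very small weight $8n^2(n+1)^{-n}$. So $x_1$ will be quasinilpotent. In the word
\[
x_2x_1\,x_3x_1\cdots x_{n+1}x_1
\]
every second letter occurs just once, and the weight will be $32n^2\,4^{-n}$. This word has coefficient $1$ in $(hx_1)^n$, where $h=x_2+x_3+\cdots$, so $hx_1$ will not be quasinilpotent. The coefficients of $h$ are bounded but do not tend to zero, which places $h$ in the bidual and outside the algebra.

\section{The construction}

\begin{defn}\label{weight}
Let $S$ be the semigroup of nonempty finite words in the letters $x_1,x_2,\ldots$, under concatenation, and let $|w|$ be the length of $w\in S$. A \emph{block} of $w$ is a nonempty string of consecutive letters of $w$. A letter is \emph{solitary} in $w$ if it occurs exactly once in $w$.

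Let $r(w)$ be the least positive integer $r$ such that every block of $w$ of length $r$ contains a letter which is solitary in $w$. Put
\begin{equation}\label{omega}
\sigma(w)=8|w|^2,\qquad \omega(w)=\sigma(w)\,r(w)^{-|w|}.
\end{equation}
\end{defn}

The number $r(w)$ exists, because $r=|w|+1$ satisfies the condition vacuously. Each single letter $x$ has $r(x)=1$ and $\omega(x)=8$. A sum indexed by $w=u_1\cdots u_n$ will always run over the finitely many factorizations of $w$ into $n$ nonempty words, which we call the \emph{pieces}.

\begin{lemma}\label{basic}
Let $w\in S$.

\noindent{\rm(a)} If $u$ is a block of $w$, then $r(u)\le r(w)$.

\noindent{\rm(b)} For each $n\in\bN$,
\[
\sum_{w=u_1\cdots u_n}\frac{\sigma(w)}{\sigma(u_1)\cdots\sigma(u_n)}\le1.
\]

\noindent{\rm(c)} We have
\[
\sum_{w=uv}\frac{\omega(w)}{\omega(u)\omega(v)}\le1.
\]
\end{lemma}

\begin{proof}
(a) Any block of $u$ of length $r(w)$ contains a letter which is solitary in $w$, and that letter is then solitary in $u$.

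(b) The case $n=1$ is trivial. For $n=2$ and $|w|=N$, the sum is
\[
\frac18\sum_{k=1}^{N-1}\Bigl(\frac1k+\frac1{N-k}\Bigr)^2
\le\frac14\sum_{k=1}^{N-1}\Bigl(\frac1{k^2}+\frac1{(N-k)^2}\Bigr)
\le\frac12\sum_{k=1}^\infty\frac1{k^2}<1.
\]
The general case follows by induction: fix the last piece, sum over the factorizations of the rest of the word, and then apply the case $n=2$.

(c) If $w=uv$, then $r(w)^{-|w|}\le r(u)^{-|u|}r(v)^{-|v|}$ by (a). Now use (b) with $n=2$.
\end{proof}

\begin{defn}\label{algebras}
Let $\cB$ be the Banach space of functions $f:S\to\bC$ with
\[
\nm f=\sup_{w\in S}\omega(w)|f(w)|<\infty,
\]
and let $\cA=\{f\in\cB:\omega f\in c_0(S)\}$. We multiply functions by convolution:
\begin{equation}\label{conv}
(fg)(w)=\sum_{w=uv}f(u)g(v).
\end{equation}
\end{defn}

This is the usual product of formal power series in noncommuting variables. Lemma \ref{basic}(c) gives $\nm{fg}\le\nm f\nm g$, so $\cB$ is a Banach algebra. The finitely supported functions form a subalgebra whose closure is $\cA$, so $\cA$ is a Banach algebra too.

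We now represent these algebras on a Hilbert space, using one triangular matrix for each word.

\begin{lemma}\label{rep}
There are a separable Hilbert space $\cH$ and an algebra homomorphism $\pi:\cB\to B(\cH)$ such that
\[
\nm f\le\nm{\pi(f)}\le2\nm f\qquad(f\in\cB).
\]
In particular, $\pi(\cA)$ is an operator algebra isomorphic to $\cA$.
\end{lemma}

\begin{proof}
Fix $w\in S$, of length $N$. For $0\le i\le j\le N$, let $w_{ij}$ be the word formed by the letters of $w$ in positions $i+1,\ldots,j$. Thus $w_{ii}$ is empty; in this proof we give the empty word the weight $1$. Put
\[
d_j=\bigl(\omega(w_{0j})/\omega(w_{jN})\bigr)^{1/2}\qquad(0\le j\le N).
\]
For $f\in\cB$, let $\pi_w(f)$ be the strictly upper triangular matrix, with rows and columns indexed by $0,\ldots,N$, whose entries are
\begin{equation}\label{entries}
\pi_w(f)_{ij}=f(w_{ij})\,d_j/d_i\qquad(i<j).
\end{equation}
Since $(fg)(w_{ik})=\sum_{i<j<k}f(w_{ij})g(w_{jk})$, the map $\pi_w$ is a homomorphism. The corner entry $\pi_w(f)_{0N}$ is $\omega(w)f(w)$, so
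\begin{equation}\label{lower}
\nm{\pi_w(f)}\ge\omega(w)|f(w)|.
\end{equation}

For an upper bound, suppose that $\nm f\le1$. For $i<j$ we have
\[
|\pi_w(f)_{ij}|^2\le\frac{d_j^2}{d_i^2\,\omega(w_{ij})^2}=a_{ij}b_{ij},
\]
where
\[
a_{ij}=\frac{\omega(w_{0j})}{\omega(w_{0i})\omega(w_{ij})},\qquad
b_{ij}=\frac{\omega(w_{iN})}{\omega(w_{ij})\omega(w_{jN})}.
\]
For fixed $j$ we have $\sum_{i<j}a_{ij}\le2$. Indeed, the term with $i=0$ is $1$, and the others add up to at most $1$ by Lemma \ref{basic}(c) for the word $w_{0j}$. For fixed $i$ we have $\sum_{j>i}b_{ij}\le2$ in the same way, using the term with $j=N$ and the word $w_{iN}$. So for $\xi,\eta\in\bC^{N+1}$, the Cauchy--Schwarz inequality gives
\[
|\langle\pi_w(f)\xi,\eta\rangle|
\le\Bigl(\sum_{i<j}a_{ij}|\xi_j|^2\Bigr)^{1/2}
\Bigl(\sum_{i<j}b_{ij}|\eta_i|^2\Bigr)^{1/2}
\le2\nm\xi\nm\eta .
\]
Hence $\nm{\pi_w}\le2$. Take $\pi=\bigoplus_{w\in S}\pi_w$, acting on the Hilbert space $\cH=\bigoplus_{w\in S}\bC^{|w|+1}$. The lower bound for $\nm{\pi(f)}$ follows from \eqref{lower}.
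\end{proof}

\section{$\cA$ is radical.}

Suppose that a word $w$ is cut into many pieces. If $r(w)$ is large, then $w$ has small weight. If $r(w)$ is small, then many of the pieces are different, and the $c_0$ condition applies. These are the two cases in the next proof.

\begin{thm}\label{radical}
Every element of $\cA$ is quasinilpotent, so $\cA$ is radical.
\end{thm}

\begin{proof}
Let $f\in\cA$ with $\nm f\le1$, and put $\phi=\omega|f|$. Then $\phi\in c_0(S)$ and $0\le\phi\le1$. Given a factorization $w=u_1\cdots u_n$, write
\[
P(u_1,\ldots,u_n)=\prod_{i=1}^n\phi(u_i)\frac{r(u_i)}{r(w)}.
\]
All the numbers $\phi(u_i)$ and $r(u_i)/r(w)$ lie in $[0,1]$, by Lemma \ref{basic}(a). Therefore \eqref{omega} gives
\begin{align*}
\omega(w)|f^n(w)|
&\le\sum_{w=u_1\cdots u_n}\frac{\sigma(w)}{\sigma(u_1)\cdots\sigma(u_n)}
\prod_{i=1}^n\phi(u_i)\Bigl(\frac{r(u_i)}{r(w)}\Bigr)^{|u_i|}\\
&\le\sum_{w=u_1\cdots u_n}\frac{\sigma(w)}{\sigma(u_1)\cdots\sigma(u_n)}\,P(u_1,\ldots,u_n).
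\end{align*}
By Lemma \ref{basic}(b), it follows that
\begin{equation}\label{power}
\nm{f^n}\le\sup\{P(u_1,\ldots,u_n):u_1,\ldots,u_n\in S\}.
\end{equation}

Fix $\veps\in(0,1)$. Only finitely many words $u$ have $\phi(u)>\veps$, so we can choose $K\in\bN$ such that $r(u)\le\veps K$ for all of them. Let $M$ be the number of words $u$ with $\phi(u)>\veps^K$, which is also finite. We estimate $P=P(u_1,\ldots,u_n)$ for an arbitrary factorization $w=u_1\cdots u_n$.

\smallskip
\emph{Case 1: $r(w)\ge K$.} For each $i$, either $\phi(u_i)\le\veps$ or $r(u_i)/r(w)\le\veps$. Hence $P\le\veps^n$.

\smallskip
\emph{Case 2: $r(w)<K$.} Put $m=\lfloor n/K\rfloor$, and divide the first $mK$ pieces into $m$ groups of $K$ consecutive pieces. Each group makes up a block of length at least $K$, so it includes a piece containing a letter that is solitary in $w$. Choose one such piece from each group. The chosen pieces are $m$ distinct words, since each contains a letter found in no other piece. So all but at most $M$ of them satisfy $\phi(u_i)\le\veps^K$, and
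\[
P\le\veps^{K(m-M)}\le\veps^{\,n-K(M+1)}.
\]

\smallskip
The last bound thus holds in both cases. By \eqref{power}, $\nm{f^n}\le\veps^{\,n-K(M+1)}$ for all $n$. As $K$ and $M$ do not depend on $n$, the spectral radius of $f$ is at most $\veps$. Since $\veps$ was arbitrary, $f$ is quasinilpotent.
\end{proof}

\section{$\cB$ is semisimple.}

In $\cB$ we may sum infinitely many letters, all with coefficient $1$. Such a sum can be used to place a new letter in front of each copy of a given word.

\begin{thm}\label{semisimple}
For each nonzero $f\in\cB$ there is an $h\in\cB$ such that $hf$ is not quasinilpotent. Consequently $\cB$ is semisimple.
\end{thm}

\begin{proof}
Choose $w\in S$ with $f(w)\ne0$, and put $L=|w|+1$. Let $y_1,y_2,\ldots$ be distinct letters which do not occur in $w$, and let $h$ be the indicator function of the set $Y=\{y_1,y_2,\ldots\}\subset S$. Then $h\in\cB$, with $\nm h=8$. Consider the word
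\[
z_n=y_1w\,y_2w\cdots y_nw,
\]
of length $nL$. Every block of $z_n$ of length $L$ contains one of the solitary letters $y_1,\ldots,y_n$. So $r(z_n)\le L$, and $\omega(z_n)\ge L^{-nL}$. Next,
\[
(hf)^n(z_n)=\sum_{z_n=v_1u_1\cdots v_nu_n}h(v_1)f(u_1)\cdots h(v_n)f(u_n).
\]
In a nonzero term, each $v_i$ is a letter from $Y$. There are exactly $n$ occurrences of such letters in $z_n$, which forces $v_i=y_i$ and $u_i=w$ for every $i$. Thus $(hf)^n(z_n)=f(w)^n$, and
\[
\nm{(hf)^n}^{1/n}\ge L^{-L}|f(w)|>0\qquad(n\in\bN).
\]
So $hf$ is not quasinilpotent. It therefore lies outside the ideal $\rad\cB$, and hence so does $f$.
\end{proof}

\section{$\cA^{**}$ is semisimple.}

It remains to check that the Banach space identity $c_0^{**}=\ell^\infty$ respects the products.

\begin{thm}\label{bidual}
With either Arens product, $\cA^{**}$ is isometrically isomorphic to the algebra $\cB$.
\end{thm}

\begin{proof}
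Multiplication by $\omega$ maps $\cA$ isometrically onto $c_0(S)$, and $\cB$ onto $\ell^\infty(S)$. So $\cA^{**}=\cB$ as Banach spaces, the canonical embedding is the inclusion, and each evaluation $f\mapsto f(w)$ is weak-* continuous.

Given $f,g\in\cB$, take nets $(f_\alpha)$ and $(g_\beta)$ in $\cA$ converging weak-* to $f$ and $g$. The two Arens products of $f$ and $g$ are the iterated weak-* limits $\lim_\alpha\lim_\beta f_\alpha g_\beta$ and $\lim_\beta\lim_\alpha f_\alpha g_\beta$. At a given word $w$, the sum $(f_\alpha g_\beta)(w)=\sum_{w=uv}f_\alpha(u)g_\beta(v)$ is finite, so both limits take the value $\sum_{w=uv}f(u)g(v)$. This is the product \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=\pi(\cA)$. By Lemma \ref{rep}, this is a nonzero operator algebra on the separable space $\cH$, isomorphic as a Banach algebra to $\cA$. It is radical by Theorem \ref{radical}. The second adjoint of the isomorphism $\cA\to A$ preserves Arens products, so $A^{**}\cong\cB$ by Theorem \ref{bidual}. This algebra is semisimple by Theorem \ref{semisimple}.
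\end{proof}

On the way to his theorem, Read proves two further properties of his example. We did not need them, but our example has them too.

\begin{cor}
The weak-* continuous map $\theta:A^{**}\to B(\cH)$ extending the inclusion of $A$ is a faithful representation. Its range is the weak-* closure of $A$, which is therefore semisimple.
\end{cor}

\begin{proof}
Identify $A^{**}$ with $\cB$ as above. The matrix entries of $\theta(f)$ are weak-* continuous functions of $f\in\cB$, and by \eqref{entries} so are those of $\pi(f)$. The two maps agree on the weak-* dense subspace $\cA$, so $\theta=\pi$. Thus $\theta$ is an injective homomorphism with norm closed range. Since $\theta$ is an adjoint operator, the closed range theorem shows that its range is weak-* closed. Finally, $A$ is weak-* dense in that range, because $\cA$ is weak-* dense in $\cB$.
\end{proof}

\section{Debts to earlier papers.}

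The closest earlier work is Read's paper \cite{R}, and we know of no other proof of Theorem \ref{main}. We use none of its results, but we have taken two ideas from it. One is to work with words, weighted exponentially in their length at a rate that depends on the word. The other is the method of Theorem \ref{semisimple}: to separate the copies of a word by infinitely many different generators, and then to read off one coefficient. This is how Read shows, in \cite[Section 4]{R}, that the weak-* closure of his algebra is semisimple. Words in infinitely many generators were used earlier still by Dixon \cite{Di}, to build a semisimple Banach algebra with a dense nil subalgebra.

The simplification comes from two changes. First, the function $r$ replaces the recursive colouring of \cite[Section 2]{R}. The two cases of Theorem \ref{radical} then replace the study of graph components, the comparison of their norms and the induction on depth in \cite[Section 3]{R}. Second, the weighted $c_0$ norm makes the bidual explicit, so nothing like the faithfulness argument of \cite[Section 5]{R} is required.

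The factor $\sigma$ is a standard device. Weights satisfying an inequality such as Lemma \ref{basic}(c) are called subconvolutive; see Feichtinger \cite{F}, and Kuznetsova \cite{K} for the use of a power of the word length on a free group of infinite rank. The norm estimate in Lemma \ref{rep} is a form of Schur's test. That $\cA$ is isomorphic to an operator algebra also follows from general results of Varopoulos \cite{V} and Tonge \cite{T}, which apply to every Banach algebra whose underlying space is isomorphic to $c_0$. We gave the matrices explicitly so that the proof would not depend on those results.

Finally, some noncommutativity is unavoidable here. As Almus, Blecher and Read record in \cite[Section 3]{ABR}, a commutative operator algebra with semisimple bidual is itself semisimple.

\end{document}
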